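# A Severi inequality for the Euler characteristic of covers of abelian varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** For surfaces, the Severi inequality can be written $\chi_{\rm top}\le 8\chi(\omega)$. We prove the sharp analogue $|\chi_{\rm top}(X)|\le 2^n\,n!\,\chi(\omega_X)$ in every dimension $n$, for finite covers of abelian varieties that are either simply ramified or have small corank loci. It follows from a bound for all normal covers, which is attained by every cyclic cover with smooth ample branch divisor.

**Contents**

§0. Introduction
§1. Statements of the result
§2. The proof: sections with poles in characteristic zero
§3. The proof: reduction modulo $p$
§4. Remarks and applications

## §0. Introduction

The Severi inequality states that $K^2\ge4\chi(\omega)$ for a minimal complex surface of maximal Albanese dimension. It was proved by Pardini [Pardini], after Manetti had treated the case of ample $K$ [Manetti]. By Noether's formula it has two equivalent forms:
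$$K_X^2\ge 4\,\chi(\omega_X),\tag{$*$}$$
$$\chi_{\rm top}(X)\le 8\,\chi(\omega_X).\tag{$**$}$$
Both are equalities for double covers of abelian surfaces branched along a smooth ample curve.

In dimension $n\ge3$ there is no Noether formula linking the two. The first form was extended by Barja [Barja] and Zhang [Zhang], who proved $\operatorname{vol}(X)\ge 2\,n!\,\chi(\omega_X)$. For the second, the double covers suggest the inequality
$$(-1)^n\chi_{\rm top}(X)\le 2^n\,n!\,\chi(\omega_X)\tag{S}$$
for nonsingular projective $n$-folds with a finite map to an abelian variety. Generic vanishing bounds the left-hand side of (S) from *below* ([G-L], [P-S]). We have not found (S), or another sharp upper bound of this kind, in the literature for $n\ge 3$. Our main result is the following.

**Theorem.** *Let $a:X\to A$ be a finite surjective morphism from a nonsingular projective $n$-fold to a complex abelian variety. Then* (S) *holds in each of the following cases:*

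(a) *the ramification index of $a$ along every prime divisor is at most $2$;*

(b) *for every $c\ge2$, the locus where $da$ has corank $c$ has codimension greater than $c$.*

*The constant $2^n\,n!$ is optimal for every $n$.*

Condition (a) only concerns general points of divisors, and allows $a$ to degenerate arbitrarily in codimension two. Condition (b) allows arbitrary ramification indices, and asks much less than the expected codimension $c^2$. Neither restricts the degree or the monodromy group of the cover.

We do not prove (S) in full. Two situations are left open: covers that violate both (a) and (b), and finite maps that are not surjective. In the first we do obtain a bound, with $2$ replaced by the largest ramification index.

The result is stated in three forms in §1:

— in §1.1, for nonsingular covers;

— in §1.2, for normal covers, in terms of intersection cohomology;

— in §1.3, as a lower bound for $\chi(\omega_X)$ in which each ramification divisor has its own term. This form holds for every cover, and implies the other two.

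The proof counts rational functions on $X$ with poles along the ramification divisor. In §2 we produce many such functions by differentiating along the invariant vector fields of $A$; their number grows at a rate given by $\chi_{\rm top}(X)$. In §3 we reduce modulo a large prime $p$. Functions with poles up to a fixed fraction of $p$ then become sections of the Frobenius pull-back of $a_*\omega_X$, which has at most $p^n\chi(\omega_X)$ sections after a general twist. Examples and consequences are in §4.

The idea of comparing differential operators of order less than $p$ with a Frobenius pull-back appears in recent work on Durfee's inequality for hypersurface singularities: see [L-Y-Z], and the argument of Du described there. Pulling back by an isogeny of large degree is also the basis of Pardini's proof of $(*)$.

## §1. Statements of the result

Throughout, $A$ is a complex abelian variety of dimension $n\ge1$, $X$ is a normal irreducible variety, and $a:X\to A$ is finite and surjective. We denote by $R_1,\dots,R_m$ the prime divisors of $X$ along which $a$ ramifies, and by $e_1,\dots,e_m$ their ramification indices.

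By purity, $a$ is étale away from $B=\bigcup a(R_i)$. If $m=0$, then $X$ is an abelian variety and all the numbers considered below are zero. We assume $m\ge 1$, and set $e=\max e_i$.

### §1.1. Nonsingular covers

**Theorem I.1.** *Let $X$ be nonsingular. Then*
$$0\le(-1)^n\chi_{\rm top}(X)\le e^n\,n!\,\chi(\omega_X).$$
*If condition* (b) *holds, then $e$ may be replaced by $2$.*

This contains both cases of the theorem in the introduction. Optimality is checked in §4.1.

### §1.2. Singular covers

For normal $X$, let $\omega_X=\mathcal O_X(\sum(e_i-1)R_i)$ be the reflexive canonical sheaf, and put
$$h(X)=\min_{\alpha\in\operatorname{Pic}^0A}h^0(X,\omega_X\otimes a^*\alpha),\qquad 
\varepsilon(X)=\sum_k(-1)^{n-k}\dim IH^k(X,\mathbb C).$$
If $X$ is nonsingular, then $\varepsilon(X)=(-1)^n\chi_{\rm top}(X)$. In that case also $h(X)=\chi(\omega_X)$, because the higher cohomology of $\omega_X\otimes a^*\alpha$ vanishes for general $\alpha$ [G-L]. Applying [G-L] to a resolution gives $h(X)=\chi(\omega_X)$ whenever $X$ has rational singularities.

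**Theorem I.2.** *For every normal cover, $0\le\varepsilon(X)\le e^n\,n!\,h(X)$.*

### §1.3. The contribution of each ramification divisor

Let $V=H^0(A,\Omega^1_A)$, so that $T^*A=A\times V$. Let $\mathbb PV$ be the space of lines in $V$. For a subvariety $Z\subset A$, let $\gamma(Z)$ be the degree of the projection to $V$ of the conormal variety $T^*_ZA$; it is $0$ if this projection is not dominant. Set
$$\gamma_i=[\mathbb C(R_i):\mathbb C(a(R_i))]\cdot\gamma(a(R_i)).$$
This is the degree of the Gauss map $R_i\dashrightarrow\mathbb PV$.

Write the characteristic cycle of the perverse sheaf $a_*IC_X$ as $\sum_Z m_Z[T^*_ZA]$, with $m_Z\ge0$. The index formula on an abelian variety [F-K] says that
$$\varepsilon(X)=\sum_Zm_Z\,\gamma(Z).\tag{1}$$
We have $\gamma(A)=0$. If $Z$ is a divisor, then $m_Z$ is the drop in the number of points of the fiber of $a$ at a general point of $Z$. The divisors therefore contribute $\sum(e_i-1)\gamma_i$ to (1). It follows that
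$$\delta(X):=\varepsilon(X)-\sum_i(e_i-1)\gamma_i=\sum_{\operatorname{codim}Z\ge2}m_Z\,\gamma(Z)\ \ge 0 .$$

**Theorem I.3.** *For every normal cover,*
$$n!\,h(X)\ \ge\ \sum_{i=1}^m\gamma_i\sum_{j=1}^{e_i-1}\Big(\frac j{e_i}\Big)^n\ +\ \frac{\delta(X)}{e^n}.$$

Since $j/e_i\ge1/e$, this implies Theorem I.2, and hence the first part of Theorem I.1.

By convexity, $\sum_{j=1}^{e_i-1}(j/e_i)^n\ge(e_i-1)/2^n$. So Theorem I.3 gives $\varepsilon(X)\le2^nn!\,h(X)$ whenever $\delta(X)=0$. The second part of Theorem I.1 thus follows from the next lemma.

**Lemma I.1.** *If $X$ is nonsingular and* (b) *holds, then $\delta(X)=0$.*

*Proof.* By [K-S, Proposition 5.4.4], the characteristic variety of $a_*\mathbb C_X$ lies in the image of
$$\Lambda=\{(x,\xi)\in X\times V:\ \xi\circ da_x=0\}.$$
Let $Z\subset A$ have codimension at least $2$, and consider the part of $\Lambda$ over $a^{-1}Z$. Over the points of corank at most $1$, it has dimension at most $(n-2)+1$. Over the points of corank $c\ge2$, it has dimension less than $(n-c)+c$, by (b). Its image therefore cannot contain the $n$-dimensional variety $T_Z^*A$, and $m_Z=0$. ∎

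The next two sections prove Theorem I.3. We write $h$ and $\varepsilon$ for $h(X)$ and $\varepsilon(X)$.

## §2. The proof: sections with poles in characteristic zero

### §2.1. Local set-up

Let $E=a_*\omega_X$, a reflexive sheaf on $A$. Choose a finitely generated subring $S_0\subset\mathbb C$ over which $A$ extends to a projective abelian scheme and $E$ extends to an $S_0$-flat coherent sheaf. Let $\widehat A_{S_0}$ be the dual abelian scheme. By semicontinuity,
$$\Omega=\{\beta\in\widehat A_{S_0}:\ h^0(E\otimes\beta)\le h\}$$
is open, and it is nonempty by the definition of $h$. After localizing $S_0$, we may assume that $\Omega$ meets every fiber over $\operatorname{Spec}S_0$.

Fix $\alpha\in\operatorname{Pic}^0(A)$ lying over the generic point of $\widehat A_{S_0}$, and an integrable connection on $\alpha$. Let $A^\circ=A\setminus B$. Since $a$ is étale over $A^\circ$, the bundle $a_*\mathcal O_X\otimes\alpha$ has an integrable connection there. We fix a basis $\partial_1,\dots,\partial_n$ of the invariant vector fields on $A$, and write $\nabla_1,\dots,\nabla_n$ for the corresponding operators.

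For each component $B'$ of $B$, Abhyankar's lemma gives an irreducible affine variety $W$, an étale map $W\to A$, and a function $w$ on $W$, with the following properties:

— the inverse image of $B$ is the nonsingular irreducible divisor $D$ with equation $w=0$, and $D$ dominates $B'$;

— $X\times_AW$ is a disjoint union of *sheets* $\operatorname{Spec}\mathcal O(W)[t]/(t^{e_\nu}-w)$, indexed by $\nu$;

— the pull-back of $\alpha$ to $W$ is trivial.

We fix these charts and trivializations. Let $U$ be the union of $A^\circ$ and the images of the charts. Its complement has codimension at least $2$ in $A$.

Every sheet with $e_\nu>1$ belongs to one of the $R_i$, and then $e_\nu=e_i$. For each $i$ we choose one sheet $\nu(i)$ belonging to $R_i$.

On the sheet $\nu$, a section $u$ of $a_*\mathcal O_X\otimes\alpha$ over $A^\circ$ has a unique expansion
$$u=\sum_{j=0}^{e_\nu-1}u_{\nu,j}\,t^{-j},\qquad u_{\nu,j}\in\mathcal O(W)[1/w].\tag{2}$$

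**Definition.** Let $k\ge0$. The section $u$ has *level $\le k$* if $u_{\nu,0}$ and $w^ku_{\nu,j}$ are regular on $W$, for all sheets $\nu$ and all $j\ge1$. We denote by $P_k$ the space of such sections. The *symbols* of $u\in P_k$ are the functions
$$\sigma^k_{ij}(u)=\big(w^ku_{\nu(i),j}\big)\big|_D,\qquad 1\le i\le m,\quad1\le j\le e_i-1 .$$

The symbols $\sigma^k_{ij}$ vanish on $P_{k-1}$. From $\partial_lt=t\,\partial_lw/(e_\nu w)$ we get $\nabla_lP_k\subset P_{k+1}$, and
$$\sigma^{k+1}_{ij}(\nabla_lu)=-\Big(k+\frac j{e_i}\Big)\,g_l\,\sigma^k_{ij}(u),\qquad\text{where } g_l=(\partial_lw)|_D .\tag{3}$$
Note that $(g_1:\dots:g_n)$ is the Gauss map of $a(R_i)$, pulled back to $D$.

### §2.2. Two lemmas

Let $\mathcal M$ be the minimal extension to $A$ of the connection $a_*\mathcal O_X|_{A^\circ}$. It is the regular holonomic $\mathcal D_A$-module corresponding to $a_*IC_X$, and it is contained in $a_*\mathcal O_X(*B)$; see [H-T-T]. On a chart,
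$$\mathcal M|_W=\bigoplus_\nu\Big(\mathcal O_W\oplus\bigoplus_{j=1}^{e_\nu-1}\mathcal O_W[1/w]\,t^{-j}\Big).$$

For $C\ge0$, the local sections of $\mathcal M$ of level $\le C$ form a quasi-coherent subsheaf of the reflexive sheaf $a_*\mathcal O_X((C+1)B)$, hence a coherent one. These subsheaves exhaust $\mathcal M$. Choose $C$ so that this subsheaf, call it $F_0$, generates $\mathcal M$ over $\mathcal D_A$.

Let $F_k$ be obtained from $F_0$ by applying differential operators of order $\le k$. This is a good filtration. Sections of $F_k$ have level $\le C+k$. By (3), at the generic points of $B$ the sheaf $F_k$ consists of all sections of level $\le C+k$.

**Lemma II.1.** $\dim P_k\ge\varepsilon\,k^n/n!-O(k^{n-1})$.

*Proof.* The graded sheaf $\operatorname{gr}^F\mathcal M\otimes\alpha$ defines a coherent sheaf $\mathcal N$ on $A\times V$, whose cycle is the characteristic cycle of §1.3. The projection to $V$ is proper, so
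$$G^q=\bigoplus_kH^q(A,\operatorname{gr}^F_k\mathcal M\otimes\alpha)$$
is a finitely generated graded module over $\mathbb C[V]=\mathbb C[\partial_1,\dots,\partial_n]$.

The support of $\mathcal N$ has dimension $n$, so it is finite over the generic point of $V$. Hence $G^1$ is a torsion module, and $G^0$ has rank $\varepsilon$ by (1). The function $h^0-h^1$ is superadditive on short exact sequences. Therefore
$$h^0(F_k\otimes\alpha)\ \ge\ \sum_{l\le k}\big(\dim G^0_l-\dim G^1_l\big)\ =\ \varepsilon\,\frac{k^n}{n!}+O(k^{n-1}).\tag{4}$$
Since $H^0(F_k\otimes\alpha)\subset P_{C+k}$, the lemma follows. ∎

The second lemma separates the contributions of the different $R_i$ and the different powers of $t$.

**Lemma II.2.** *There are an integer $c\ge0$ and sections*
$$u_{ijs}\in P_c\qquad(1\le i\le m,\ \ 1\le j\le e_i-1,\ \ 1\le s\le\gamma_i)$$
*with the following properties.*

(i) *If $\gamma_{i'}>0$ and $(i',j')\ne(i,j)$, then $\sigma^c_{i'j'}(u_{ijs})=0$.*

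(ii) *Fix $i$ and $j$, and let $Q_1,\dots,Q_{\gamma_i}$ be forms of the same degree in $n$ variables. If $\sum_sQ_s(g_1,\dots,g_n)\,\sigma^c_{ij}(u_{ijs})=0$, then all the $Q_s$ are zero.*

*Proof.* The operators $\nabla_l$ make
$$G=\bigoplus_kH^0(F_k\otimes\alpha)\big/H^0(F_{k-1}\otimes\alpha)$$
a graded submodule of $G^0$. By (4), it has the same rank as $G^0$.

Invert all nonzero forms in $\mathbb C[V]$ and take the part of degree zero. Then $G$ and $G^0$ give the same vector space $\overline G$ over $\mathbb C(\mathbb PV)$. It is the direct sum of the stalks of the sheaf defined by $\mathcal N$ on $A\times\mathbb PV$, taken at the generic points of those components of its support that dominate $\mathbb PV$.

Consider the component given by the conormal variety of a component $B'$ of $B$ with $\gamma(B')>0$. At the generic point of $B'$, formula (3) shows that $\partial_1$ maps $\operatorname{gr}^F_k\mathcal M$ bijectively to $\operatorname{gr}^F_{k+1}\mathcal M$ for $k\ge1$. The stalk in question is therefore identified with that of $\operatorname{gr}^F_k\mathcal M\otimes\alpha$ at the generic point of $B'$, for any $k\geq1$. The field $\mathbb C(\mathbb PV)$ acts on it through the Gauss map.

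To describe this stalk, complete at $B'$. The field $\mathbb C(X)$ becomes the product of its completions at the prime divisors over $B'$. The completion at $R_i$ has the form
$$\bigoplus_{j=0}^{e_i-1}K_i^0\,t_i^{-j},$$
where $K_i^0$ is the maximal unramified subextension and $t_i^{e_i}$ is a uniformizer of $K^0_i$. On every sheet belonging to $R_i$, this decomposition is compatible with (2). The stalk is thus
$$\bigoplus_{a(R_i)=B'}\ \bigoplus_{j=1}^{e_i-1}N_{ij},$$
where $N_{ij}$ has dimension one over $\mathbb C(R_i)$, and hence dimension $\gamma_i$ over $\mathbb C(\mathbb PV)$. The symbol $\sigma_{ij}^{C+k}$ is injective on $N_{ij}$ and zero on the other summands.

Choose a basis of each $N_{ij}\subset\overline G$ over $\mathbb C(\mathbb PV)$, and clear denominators. We obtain elements of $G$ of a common degree $k_1\ge1$. Lift them to sections $u_{ijs}$ of $F_{k_1}\otimes\alpha$, and set $c=C+k_1$. Property (i) holds by construction. Property (ii) follows from linear independence over $\mathbb C(\mathbb PV)$ and the dominance of the Gauss map. ∎

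## §3. The proof: reduction modulo $p$

### §3.1. The model

Choose a finitely generated ring $S$ with $S_0\subset S\subset\mathbb C$, over which the following are defined: the cover, the vector fields $\partial_l$, the bundle $\alpha$ with its connection, the charts with their sheets and trivializations, and the finitely many sections $u_{ijs}$. After localizing $S$ we may assume:

1. $S$ is smooth over $\mathbb Z$, the integer $e!$ is invertible in $S$, and the map $\operatorname{Spec}S\to\widehat A_{S_0}$ given by $\alpha$ is flat.

2. The cover is finite étale over $A^\circ$, the charts are étale over $A$, and the divisors $D$ are smooth over $S$. The complement of $U$ has codimension at least $2$ in every fiber.

3. The restriction of $E$ to every geometric fiber is reflexive. Over $U$, the sheaf $E$ is the subsheaf of $a_*\mathcal O_X(*B)$ that equals $a_*\mathcal O_X$ on $A^\circ$ and has basis $1,t^{-1},\dots,t^{-(e_\nu-1)}$ on each sheet.

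4. Properties (i) and (ii) of Lemma II.2 hold in every geometric fiber.

For the reflexivity in 3, write $E$ as the kernel of a map of vector bundles and make the cokernel flat over $S$.

In 4, property (ii) involves forms of all degrees. It says that the map of graded modules
$$S[\partial_1,\dots,\partial_n]^{\gamma_i}\longrightarrow\mathcal O(D)[\tau],\qquad (Q_s)\longmapsto\sum_sQ_s(g_1\tau,\dots,g_n\tau)\,\sigma^c_{ij}(u_{ijs})$$
is injective. The target is a finitely generated algebra over $S[\partial_1,\dots,\partial_n]$, and the image is a finitely generated submodule. By generic freeness in the form [H-R, Lemma 8.1], the cokernel becomes $S$-free after one localization. Injectivity is then preserved by every base change.

Now let $p$ be a sufficiently large prime, and let $\eta$ be a generic point of $\operatorname{Spec}S/pS$. The local ring $O$ of $S$ at $\eta$ is a discrete valuation ring with uniformizer $p$. Let $K$ be its fraction field, and $\kappa$ an algebraic closure of its residue field.

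The definitions of §2.1 make sense over $K$ and over $\kappa$, and formula (3) remains valid. We write $P_k(K)$ and $P_k(\kappa)$ for the resulting spaces.

**Lemma III.1.** $\dim_\kappa P_k(\kappa)\ge\dim_{\mathbb C}P_k$ *for every $k$.*

*Proof.* By flat base change, $\dim_KP_k(K)=\dim_{\mathbb C}P_k$. Set
$$\Gamma=H^0(A^\circ_O,\,a_*\mathcal O_X\otimes\alpha),\qquad L=\Gamma\cap P_k(K).$$
Then $L$ spans $P_k(K)$, and $L\cap p\Gamma=pL$.

The scheme $W_O$ is normal and $D_O$ is flat over $O$. Hence $\mathcal O(W_O)[1/w]\cap\mathcal O(W_K)=\mathcal O(W_O)$. The elements of $L$ therefore have level $\le k$ over $O$, and their reductions lie in $P_k(\kappa)$.

In particular, the elements of $L$ are sections of the locally free sheaf $a_*\mathcal O_X((k+1)B)\otimes\alpha$ on $U_O$. Its direct image on $A_O$ is coherent, because $A_O$ is regular and the complement of $U_O$ has codimension at least $2$. Since $A_O$ is proper, $L$ is finitely generated. It is thus free, of rank $\dim P_k$.

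Finally, $L/pL$ injects into $\Gamma/p\Gamma$, which injects into the space of sections on the special fiber. ∎

### §3.2. The Frobenius pull-back

Let $\Phi$ be the absolute Frobenius of $A_\kappa$, and set
$$H=H^0(A_\kappa,\ \Phi^*E\otimes\alpha).$$
We will bound $\dim H$ from both sides.

**Claim III.1.** $\dim H\le p^nh$.

*Proof.* By the projection formula, $\dim H=h^0(E\otimes\Phi_*\alpha)$. Choose $\beta_0\in\operatorname{Pic}^0(A_\kappa)$ with $\beta_0^{\,p}=\alpha$. Then $\Phi_*\alpha=\beta_0\otimes\Phi_*\mathcal O$.

Up to the Frobenius automorphism of $\kappa$, the map $\Phi$ is a torsor under a commutative group scheme of order $p^n$. The regular representation of this group scheme has a filtration by characters. So $\Phi_*\mathcal O$ has a filtration by $p^n$ line bundles whose pull-backs under $\Phi$ are trivial. Consequently $\Phi_*\alpha$ has a filtration by $p^n$ line bundles $\beta\in\operatorname{Pic}^0(A_\kappa)$, each satisfying $\beta^p=\alpha$.

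Let $s$ be the image of $\eta$ in $\operatorname{Spec}S_0$. By the flatness in condition 1 of §3.1, $\alpha$ lies over the generic point of $\widehat A_s$. Multiplication by $p$ is an isogeny, so each $\beta$ also lies over that point, and hence in $\Omega$. Thus $h^0(E\otimes\beta)\le h$ for each $\beta$, and the claim follows. ∎

Next we describe $H$ by pole orders. For $0\le j\le e_\nu-1$, let $b$ be the integer with $0\le b\le e_\nu-1$ and $pb\equiv j \pmod{e_\nu}$. Define $m_{\nu,j}$ by
$$pb=e_\nu\,m_{\nu,j}+j .\tag{5}$$
Thus $m_{\nu,0}=0$. As $j$ runs through $1,\dots,e_\nu-1$, the integers $m_{\nu,j}$ run through $\lfloor pb/e_\nu\rfloor$ for $b=1,\dots,e_\nu-1$.

**Claim III.2.** *The space $H$ is identified with the space of sections $u$ of $a_*\mathcal O_X\otimes\alpha$ over $A^\circ_\kappa$ for which every $w^{m_{\nu,j}}u_{\nu,j}$ is regular on $W_\kappa$. This space is stable under $\nabla_1,\dots,\nabla_n$.*

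*Proof.* Since $\Phi$ is flat, $\Phi^*E$ is reflexive. So $H$ can be computed on $U_\kappa$. There we have the map
$$\Phi^*E\longrightarrow a_*\mathcal O_X(*B),\qquad f\otimes v\longmapsto f\,v^p.$$
Over $A^\circ_\kappa$ it is an isomorphism onto $a_*\mathcal O_X$, because $a$ is étale. On the sheet $\nu$ it sends the basis element $t^{-b}$ to
$$t^{-pb}=w^{-m_{\nu,j}}\,t^{-j}.$$
The map is therefore injective, and tensoring with $\alpha$ gives the stated description of $H$. Stability under the $\nabla_l$ holds because the functions $t^{-pb}$ are killed by every derivation. ∎

### §3.3. End of the proof

Set $k_0=\lfloor p/e\rfloor$, and take $p$ so large that $k_0\ge c$. For $j\ge1$ we have $m_{\nu,j}\ge k_0$. By Claim III.2,
$$P_{k_0}(\kappa)\subset H .$$
In particular $H$ contains the reductions of the $u_{ijs}$, and hence all their derivatives. Write $m_{ij}=m_{\nu(i),j}$.

**Claim III.3.** *The sections*
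$$\nabla^Iu_{ijs},\qquad I\in\mathbb N^n,\quad k_0<c+|I|\le m_{ij},$$
*are linearly independent modulo $P_{k_0}(\kappa)$.*

*Proof.* Let $k=c+|I|$. The section $\nabla^Iu_{ijs}$ has level $\le k$. By (3) and Lemma II.2 (i), its symbol $\sigma^k_{i'j'}$ is zero if $\gamma_{i'}>0$ and $(i',j')\neq(i,j)$. For the pair $(i,j)$ itself,
$$\sigma^k_{ij}(\nabla^Iu_{ijs})=\lambda_{ijk}\;g^I\,\sigma^c_{ij}(u_{ijs}),\qquad\lambda_{ijk}=\prod_{l=c}^{k-1}\Big(-\frac{e_il+j}{e_i}\Big).$$
By (5), the smallest positive multiple of $p$ congruent to $j$ modulo $e_i$ is $e_im_{ij}+j$. So $\lambda_{ijk}\ne0$ in $\kappa$ as long as $k\le m_{ij}$.

Suppose that a nontrivial linear combination of the listed sections lies in $P_{k_0}(\kappa)$. Let $k>k_0$ be the largest value of $c+|I|$ that occurs in it, and let $(i,j)$ be a pair that occurs with this value. The symbol $\sigma^k_{ij}$ kills $P_{k_0}(\kappa)$, the terms with smaller $|I|$, and the terms belonging to other pairs. Applying it and dividing by $\lambda_{ijk}$ gives a relation
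$$\sum_sQ_s(g_1,\dots,g_n)\,\sigma^c_{ij}(u_{ijs})=0,$$
where the $Q_s$ are forms of degree $k-c$, not all zero. This contradicts condition 4 of §3.1. ∎

*Proof of Theorem I.3.* Combining Lemma III.1 with the three claims, we get
$$p^nh\ \ge\ \dim_{\mathbb C}P_{k_0}+\sum_{i}\gamma_i\sum_{j=1}^{e_i-1}\left[\binom{m_{ij}-c+n}{n}-\binom{k_0-c+n}{n}\right].$$
The integer $c$ and the error term in Lemma II.1 were fixed in characteristic zero, so they do not depend on $p$. Multiply by $n!/p^n$ and let $p\to\infty$. Using the description of the $m_{ij}$ after (5), we obtain
$$n!\,h\ \ge\ \frac{\varepsilon}{e^n}+\sum_i\gamma_i\sum_{b=1}^{e_i-1}\left[\Big(\frac b{e_i}\Big)^n-\frac1{e^n}\right].$$
By the definition of $\delta(X)$, this is the required inequality. ∎

## §4. Remarks and applications

### §4.1. Sharpness

**Proposition IV.1.** *Let $X\to A$ be the cyclic cover of degree $e$ branched along a nonsingular ample divisor $B\in|eL|$. Then equality holds in Theorem I.3. For $e=2$, equality holds in* (S).

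*Proof.* We have $a_*\omega_X=\bigoplus_{j=0}^{e-1}L^j$, so
$$n!\,\chi(\omega_X)=B^n\sum_{j=1}^{e-1}(j/e)^n .$$
The Gauss map of $B$ has total degree $B^n$, and $\chi_{\rm top}(B)=(-1)^{n-1}B^n$. Hence
$$(-1)^n\chi_{\rm top}(X)=(-1)^{n-1}(e-1)\chi_{\rm top}(B)=(e-1)B^n,$$
and $\delta(X)=0$. Both assertions follow. ∎

The double covers satisfy both (a) and (b), so the constant $2^nn!$ cannot be lowered under either hypothesis.

Finiteness cannot be weakened to generic finiteness: the blow-up of an abelian surface at a point has $\chi_{\rm top}=1$ and $\chi(\omega)=0$.

### §4.2. Chern numbers and Hodge numbers

Let $X$ be nonsingular, and put $\chi^q=(-1)^{n-q}\chi(\Omega^q_X)$. These numbers are nonnegative when $X$ is finite over an abelian variety [P-S]. Their sum is $(-1)^n\chi_{\rm top}(X)$, and $\chi^0=\chi^n=\chi(\omega_X)$. Theorem I.1 therefore bounds all of them by the extreme one.

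**Proposition IV.2.** *Let $n\geq2$. Under either* (a) *or* (b),
$$\chi^1+\dots+\chi^{n-1}\le(2^nn!-2)\,\chi(\omega_X).$$
*For threefolds this says $|\chi(\Omega^1_X)|\le23\,\chi(\omega_X)$, or equivalently $c_3(X)\ge2\,c_1(X)c_2(X)$.*

*Proof.* The first inequality is (S) with $\chi^0+\chi^n$ subtracted from both sides. For $n=3$ we have $\chi^1=\chi^2$ and $\chi(\omega_X)=-c_1c_2/24$. ∎

### §4.3. What remains

Theorem I.3 proves (S) for a nonsingular cover as soon as
$$\Big(\frac1{2^n}-\frac1{e^n}\Big)\,\delta(X)\ \le\ \sum_i\gamma_i\sum_{j=1}^{e_i-1}\left[\Big(\frac j{e_i}\Big)^n-\frac1{2^n}\right].$$
The right-hand side is always nonnegative. A cover violating (S) must therefore have both a ramification index at least $3$ and a positive contribution $\delta(X)$ from codimension at least two.

The loss in our argument occurs at the inclusion $P_{k_0}(\kappa)\subset H$: the sections responsible for $\delta(X)$ are used only up to level $p/e$. We do not know whether (S) holds for all such covers.
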